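# Parameterized Picard–Vessiot rings by adjoining primitives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wibmer proved that every linear difference-differential system with one differential parameter has a parameterized Picard–Vessiot ring whose constants are finite over those of the base field. We give an elementary proof in full generality. We start from an ordinary Picard–Vessiot ring and extend the parametric derivation one element at a time, adjoining a primitive whenever one is missing. The resulting ring is a polynomial ring over the ordinary Picard–Vessiot ring and has the same constants.

## 1. Introduction

All rings are commutative and contain $\mathbb Q$. Let $\Sigma$ and $\Delta$ be arbitrary sets, possibly infinite. A *$\Sigma\Delta$-ring* is a ring with automorphisms $\sigma\in\Sigma$ and derivations $\delta\in\Delta$, all commuting. A *$\Sigma\Delta\partial$-ring* has one more derivation $\partial$, which commutes with the other operators.

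An additive subgroup is *stable* if every $\sigma$ and every $\delta$ maps it into itself. A nonzero ring $T$ is *simple* if its only stable ideals are $0$ and $T$. The *constants* $T^{\Sigma\Delta}$ are the elements fixed by all $\sigma$ and killed by all $\delta$. A map is *equivariant* if it commutes with all $\sigma$ and $\delta$. None of these four terms refers to $\partial$.

Fix a $\Sigma\Delta\partial$-field $K$, put $k=K^{\Sigma\Delta}$, and consider a system

$$
\sigma(Y)=A_\sigma Y\quad(\sigma\in\Sigma),\qquad \delta(Y)=B_\delta Y\quad(\delta\in\Delta). \tag{1}
$$

Here $A_\sigma\in \mathrm{GL}_n(K)$ and $B_\delta\in K^{n\times n}$ satisfy the integrability conditions

$$
\begin{aligned}
\sigma(A_\tau)A_\sigma&=\tau(A_\sigma)A_\tau,\\
\sigma(B_\delta)A_\sigma&=\delta(A_\sigma)+A_\sigma B_\delta,\\
\delta(B_\varepsilon)+B_\varepsilon B_\delta&=\varepsilon(B_\delta)+B_\delta B_\varepsilon
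\end{aligned}
$$

for all $\sigma,\tau\in\Sigma$ and $\delta,\varepsilon\in\Delta$.

An *ordinary Picard–Vessiot ring* for (1) is a simple $\Sigma\Delta$-ring extension $P=K[Z,1/\det Z]$ of $K$, where $Z\in\mathrm{GL}_n(P)$ solves (1). We impose no condition on its constants.

A *$\partial$-Picard–Vessiot ring* for (1) is a simple $\Sigma\Delta\partial$-ring extension $R$ of $K$ that is generated, as a $K$-$\partial$-algebra, by the entries of a solution $Z\in\mathrm{GL}_n(R)$ and by $1/\det Z$.

**Theorem 1** (Wibmer [W, Theorem 8]). *The system (1) has a $\partial$-Picard–Vessiot ring $R$ such that $R^{\Sigma\Delta}$ is a finite field extension of $k$.*

### Previous work

Cassidy and Singer [CS] and Hardouin and Singer [HS] developed the parameterized theory over differentially closed constants.

To my knowledge, Wibmer's is the only earlier proof of Theorem 1 in full generality. It constructs a compatible sequence of maximal stable ideals, one for each order of differentiation. To pass from one order to the next, it uses the fact that these ideals are radical, passes to minimal primes, and applies Lando's prolongation theorem for differential kernels [L]. Finiteness of the constants needs two further results. One is the decomposition of a finitely $\partial$-generated simple ring into finitely many domains. The other is Kolchin's theorem on algebraic subextensions of finitely generated differential field extensions. Di Vizio and Hardouin [DH, §1.2] use the same prolongation method for one automorphism.

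León Sánchez and Nagloo [LN, §3] give a short argument for the field version when $\Sigma=\emptyset$, $\Delta$ is finite and $k$ is algebraically closed. Their argument also covers logarithmic equations. It quotes the existence of differential closures, the description of their constants, and Kolchin's theorem that a commuting derivation extends to any differentially closed extension field. It does not cover difference operators.

Gillet, Gorchinskiy and Ovchinnikov [GGO, Theorem 2.5] use differential Tannakian categories. They treat $\Sigma=\emptyset$ with several parameters, assuming that the constants are relatively differentially closed.

### What is new

We prove the following sharper statement, which I have not seen in the literature.

**Theorem 2.** *Let $P$ be any ordinary Picard–Vessiot ring for (1). There is a $\partial$-Picard–Vessiot ring $R$ for (1), containing $P$ as a $\Sigma\Delta$-subring, such that*

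1. *$R$ is a polynomial ring over $P$ in at most countably many variables;*
2. *$R^{\Sigma\Delta}=P^{\Sigma\Delta}$.*

Theorem 1 then follows from the classical case without a parameter, which we also prove (§5).

The simplification is that relations have to be considered only once, when $\partial$ is defined on $P$, and there they are linear. All later generators are polynomial variables, on which a derivation can be prescribed freely. The constants never grow, so no finiteness argument is needed for $R$.

None of the results on prolongations, decompositions, differential field extensions or differential closures listed above is used. For Theorem 2 we quote only the Nullstellensatz and the fact that a derivation of a field of characteristic zero extends to its algebraic closure. The classical case also uses Chevalley's theorem on images of varieties and the primitive element theorem.

The individual tools are familiar. Lemma 3 is a ring version of the classical adjunction of an integral or an indefinite sum [Kap, Kar]. Formula (3) is variation of constants. The module $M$ in §4 is a form of the module of Kähler differentials. The idea of extending $\partial$ to a ring whose constants are already under control also appears in [LN].

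## 2. Conventions

Let $\Theta$ be the family of operators $\sigma-1$ for $\sigma\in\Sigma$ and $\delta$ for $\delta\in\Delta$. They commute, and each $\theta\in\Theta$ satisfies

$$
\theta(ab)=\theta(a)\,b+\tilde\theta(a)\,\theta(b), \tag{2}
$$

where $\tilde\theta=\sigma$ if $\theta=\sigma-1$, and $\tilde\theta=\mathrm{id}$ if $\theta=\delta$. Stability and equivariance can be tested with $\Theta$, and the constants are the common kernel of $\Theta$.

The constants of a simple ring form a field. Indeed, a nonzero constant generates a stable ideal, so it is a unit, and its inverse is constant by (2).

Commutation of two maps, each a homomorphism or a derivation, can be checked on generators. This is because the elements on which they commute form a subring closed under taking inverses of units.

We use the standard generic solution of (1). Let $X,X',X'',\dots$ be $n\times n$ matrices of indeterminates, and put

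$$
S=K[X,1/\det X]\ \subset\ U=S[X',X'',\dots].
$$

Extend the operators from $K$ to $U$ by

$$
\partial X^{(j)}=X^{(j+1)},\qquad \sigma X^{(j)}=\partial^j(A_\sigma X),\qquad \delta X^{(j)}=\partial^j(B_\delta X).
$$

Each $\sigma$ is bijective because $A_\sigma$ is invertible. The operators $\sigma$ and $\delta$ commute with $\partial$ by construction, and with one another by the integrability conditions. So $U$ is a $\Sigma\Delta\partial$-ring and $S$ is a $\Sigma\Delta$-subring.

For $W=X^{-1}X'$, direct computation gives

$$
(\sigma-1)W=X^{-1}A_\sigma^{-1}\partial(A_\sigma)X,\qquad \delta W=X^{-1}\partial(B_\delta)X. \tag{3}
$$

In particular, $\theta W$ has entries in $S$ for every $\theta\in\Theta$.

## 3. Adjoining a primitive

Call a family $(a_\theta)_{\theta\in\Theta}$ in a $\Sigma\Delta$-ring *closed* if $\eta(a_\theta)=\theta(a_\eta)$ for all $\theta,\eta\in\Theta$. A *primitive* of the family is an element $u$ with $\theta(u)=a_\theta$ for all $\theta$.

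**Lemma 3.** *Let $T$ be a simple $\Sigma\Delta$-ring, and let $(a_\theta)$ be a closed family in $T$ with no primitive in $T$. Then the rules $\theta(y)=a_\theta$ make the polynomial ring $T[y]$ a simple $\Sigma\Delta$-ring with the same constants as $T$.*

*Proof.* The rules $\sigma(y)=y+a_{\sigma-1}$ and $\delta(y)=a_\delta$ define automorphisms and derivations of $T[y]$. They commute because the family is closed. No $\theta$ raises degrees. If $f$ has degree $d$ and leading coefficient $c$, then the coefficient of $y^d$ in $\theta f$ is $\theta c$.

First, *no monic polynomial of degree $d\ge1$ is killed by all of $\Theta$*. For if $f=y^d+by^{d-1}+\cdots$, then the coefficient of $y^{d-1}$ in $\theta f$ is $d\,a_\theta+\theta b$. If this vanished for all $\theta$, then $-b/d$ would be a primitive in $T$.

Let $I$ be a nonzero stable ideal of $T[y]$, and let $d$ be the least degree of a nonzero element of $I$. The coefficients of $y^d$ in the elements of $I$ of degree at most $d$ form a nonzero stable ideal of $T$. So $I$ contains a monic $f$ of degree $d$. Each $\theta f$ lies in $I$ and has smaller degree, hence is zero. Therefore $d=0$ and $1\in I$.

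Finally, let $f\neq0$ be killed by all of $\Theta$. Its leading coefficient $c$ lies in the field $T^{\Sigma\Delta}$. Then $f/c$ is monic and killed by all of $\Theta$, so it has degree $0$, and $f=c$. ∎

## 4. Proof of Theorem 2

Let $P=K[Z,1/\det Z]$ and $C=P^{\Sigma\Delta}$. We work with a growing ring $T$, initially $P$. To *take a primitive* of a closed family in $T$ means to choose one in $T$ if there is one, and otherwise to adjoin one by Lemma 3.

Name the adjoined variables $y_1,y_2,\dots$ in order of appearance, and put $T_j=P[y_1,\dots,y_j]$, with $T_0=P$. By Lemma 3, each $T_j$ is simple with constants $C$. Moreover,

$$
\theta(y_j)\in T_{j-1}\qquad\text{for all }\theta\in\Theta. \tag{4}
$$

Every family to which we apply this procedure has the form $a_\theta=\varphi(\theta w)$, where $\varphi$ is additive and equivariant. Such a family is closed, since $\eta(a_\theta)=\varphi(\eta\theta w)$ is symmetric in $\eta$ and $\theta$.

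### Step 1. Defining the derivation on $P$

Write $P=S/\mathfrak m$ via $X\mapsto Z$. The ideal $\mathfrak m$ is stable. Using the ambient ring $U$, define

$$
L=S+\sum_{i,j}S\,W_{ij},\qquad J=\mathfrak mL+\partial(\mathfrak m),\qquad M=L/J.
$$

We have $\partial S\subset L$ because $\partial X=XW$. The group $J$ is an $S$-submodule of $L$, because $s\,\partial f=\partial(sf)-f\,\partial s$ for $s\in S$ and $f\in\mathfrak m$. By (2) and (3), $L$ is stable. So is $J$, since $\Theta$ commutes with $\partial$.

Thus $M$ is a $P$-module on which $\Theta$ acts, and (2) holds for $a\in P$ and $b\in M$. It is generated by the class $e$ of $1$ and the classes $w_{ij}$ of the $W_{ij}$. We have $\theta e=0$ and, by (3), $\theta w_{ij}\in Pe$. We need two facts about $M$.

**(a)** *$e\neq0$.*

By the Nullstellensatz there is a $K$-algebra homomorphism $P\to\overline K$, say with $Z\mapsto z$. Extend $\partial$ to the algebraic closure $\overline K$. Then $X^{(j)}\mapsto\partial^jz$ defines a $K$-algebra homomorphism $U\to\overline K$ that commutes with $\partial$. It kills $\mathfrak m$, hence also $J$. So $1\notin J$.

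**(b)** *Let $N\subset M$ be a stable submodule, and let $w\in M\setminus N$ satisfy $\theta w\in N$ for all $\theta$. If $a\in P$ and $aw\in N$, then $a=0$.*

The ideal $\{a\in P: aw\in N\}$ is proper. It is stable, because $\theta(a)w=\theta(aw)-\tilde\theta(a)\theta(w)$. Since $P$ is simple, this ideal is zero.

We now build an equivariant $P$-linear map $\lambda\colon M\to T$ with $\lambda(e)=1$. By (a), and by (b) with $N=0$, the rule $\lambda(ae)=a$ defines such a map on $Pe$.

Go through the generators $w=w_{ij}$ in turn. Suppose $\lambda$ is already defined on a stable submodule $N\ni e$. If $w\in N$, do nothing. Otherwise take a primitive $u$ of the family $(\lambda(\theta w))_\theta$, and set $\lambda(w)=u$. By (b), this defines a $P$-linear extension of $\lambda$ to the stable submodule $N+Pw$. The extension is equivariant, since

$$
\lambda(\theta(aw))=\theta(a)\,u+\tilde\theta(a)\,\lambda(\theta w)=\theta(au).
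$$

After $n^2$ steps, $\lambda$ is defined on all of $M$. Put

$$
D\colon P\to T,\qquad D(f+\mathfrak m)=\lambda(\partial f+J).
$$

This is well defined because $\partial(\mathfrak m)\subset J$. It is an equivariant derivation, because $\partial$ is one and $\lambda$ is $P$-linear and equivariant. It agrees with $\partial$ on $K$ because $\lambda(e)=1$.

Finally, $\partial X=XW$ gives $Z^{-1}DZ=(\lambda(w_{ij}))$. So every variable adjoined so far is an entry of $Z^{-1}DZ$.

### Step 2. Defining the derivation on the variables

Treat the variables $y_1,y_2,\dots$ in order. Suppose that the equivariant derivation $D\colon T_{j-1}\to T$ has been defined and that $y_j$ has been adjoined. By (4), the family $(D(\theta y_j))_\theta$ is defined. Take a primitive $u$ of it. This may add one variable to the end of the list.

Since $T_j=T_{j-1}[y_j]$ is a polynomial ring, $D$ extends to a derivation $T_j\to T$ with $Dy_j=u$. The extension is equivariant, because

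$$
\theta(Dy_j)=\theta(u)=D(\theta y_j).
$$

Stop if the list of variables is exhausted, and otherwise continue indefinitely. In either case every variable is treated, since $y_j$ is treated at the $j$-th step.

### Conclusion

Let $R=\bigcup_jT_j=P[y_1,y_2,\dots]$. Then $D$ is an equivariant derivation $R\to R$ that extends $\partial$, so it makes $R$ a $\Sigma\Delta\partial$-ring extension of $K$.

Every $T_j$ has constants $C$, so $R$ does too. A nonzero stable ideal of $R$ meets some $T_j$ in a nonzero stable ideal, and therefore contains $1$. So $R$ is simple.

Each variable $y_i$ is either an entry of $Z^{-1}DZ$ or equal to $Dy_j$ for some $j<i$. By induction on $i$, all the variables lie in the $K$-$\partial$-algebra generated by the entries of $Z$ and by $1/\det Z$. Hence $R$ is a $\partial$-Picard–Vessiot ring. ∎

**Example.** Let $K=\mathbb Q(x,t)$, $\delta=d/dx$, $\partial=d/dt$, and consider $\delta Y=(t/x)Y$. Take $P=K[Z,Z^{-1}]$ with $Z=x^t$. Here $\delta W=1/x$, so Step 1 adjoins $y_1=\log x$ and sets $DZ=Zy_1$. Step 2 asks for a primitive of $D(1/x)=0$. We may take $Dy_1=0$, and the construction stops with $R=K[x^{t},x^{-t},\log x]$.

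## 5. The classical case and the proof of Theorem 1

The next proposition does not involve $\partial$. Its proof adapts the standard argument based on Chevalley's theorem (compare [PS, Lemma 1.8]). We include it in order to cover arbitrary $\Sigma$, $\Delta$ and $k$. We use Chevalley's theorem in the following form: a regular function on an irreducible affine variety over an algebraically closed field either takes a single value or omits only finitely many values.

**Proposition 4.** *The system (1) has an ordinary Picard–Vessiot ring $P$, and $C=P^{\Sigma\Delta}$ is a finite field extension of $k$.*

*Proof.* Let $\mathfrak m$ be maximal among the proper stable ideals of $S$. For $\sigma\in\Sigma$, the ideal $\sigma^{-1}(\mathfrak m)$ is proper and stable and contains $\mathfrak m$, so it equals $\mathfrak m$. Hence $\sigma$ induces an automorphism of $P=S/\mathfrak m$. So $P$ is an ordinary Picard–Vessiot ring, and $C$ is a field.

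Elements of $C$ that are linearly independent over $k$ are also linearly independent over $K$. Otherwise, take a shortest $K$-linear relation among them, scaled so that one coefficient is $1$. Applying any $\theta$ gives a shorter relation, which must be trivial. So all the coefficients lie in $k$, a contradiction. Such elements therefore remain linearly independent over $\overline K$ in $\overline P=\overline K\otimes_KP$.

Let $V$ be the algebraic set of $K$-algebra homomorphisms $P\to\overline K$, and let $r$ be its number of irreducible components. View $c\in C$ as a function on $V$. If $c$ takes a value $q\in\mathbb Q$, then $c-q$ is a nonunit of $P$ lying in the field $C$, so $c=q$. Thus $c$ omits infinitely many values. By Chevalley's theorem it takes a single value on each component. By the Nullstellensatz, $g(c)^s=0$ in $\overline P$ for some $s\ge 1$ and some monic polynomial $g$ over $\overline K$ of degree $r$.

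By the statement on linear independence, $c$ is algebraic over $k$, and its minimal polynomial $f$ over $k$ is also its minimal polynomial over $\overline K$ in $\overline P$. So $f$ divides $g^s$. Since $f$ is irreducible over $k$, its roots are distinct, and therefore $\deg f\le r$.

Every element of $C$ thus has degree at most $r$ over $k$. The primitive element theorem gives $[C:k]\le r$. ∎

**Proof of Theorem 1.** Apply Theorem 2 to the ring $P$ of Proposition 4. ∎

## 6. A consequence of the sharper statement

This section is not needed for Theorem 1. Let $\Sigma=\emptyset$ and $\Delta=\{\delta\}$. A *Picard–Vessiot field* for (1) is a $\delta$-field extension $K(Z)$ with constants $k$, where $Z$ is an invertible solution matrix. A *$\partial$-Picard–Vessiot field* is a $\delta\partial$-field extension of $K$ with $\delta$-constants $k$, generated by the entries of such a matrix and their $\partial$-derivatives.

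**Corollary 5.** *Every Picard–Vessiot field for (1) has a purely transcendental extension that is a $\partial$-Picard–Vessiot field. In particular, a $\partial$-Picard–Vessiot field exists if and only if a Picard–Vessiot field exists.*

*Proof.* If $K(Z)$ is a Picard–Vessiot field, then $P=K[Z,1/\det Z]$ is simple [D, Corollary 2.7]. Take $R$ from Theorem 2. It is a domain, and its fraction field $F$ is purely transcendental over $K(Z)$. If $c\in F$ is a constant, then $\{a\in R: ac\in R\}$ is a nonzero stable ideal, so $c\in R^\delta=k$. Conversely, a $\partial$-Picard–Vessiot field contains the Picard–Vessiot field $K(Z)$. ∎

Existence theorems without a parameter therefore carry over to one parameter, with no hypothesis on how $\partial$ acts on $k$. Here are two instances.

- If $k$ is existentially closed in $K$ as a field, then a Picard–Vessiot field exists [GGO, Theorem 2.2]. Hence a $\partial$-Picard–Vessiot field exists.
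- If $K$ is formally real and $k$ is real closed, then a formally real Picard–Vessiot field exists [CHP]. Purely transcendental extensions of formally real fields are formally real, so a formally real $\partial$-Picard–Vessiot field exists. In [LP, Corollary 5.13] this was proved under the stronger assumption that $(k,\partial)$ is a closed ordered differential field.
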